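# On non-existence of periodic solutions and universal dynamics for the two-phase problem of the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-phase Navier–Stokes equations with surface tension in a bounded container under small time-periodic forces. In every container there are arbitrarily small smooth forces for which no periodic solution keeps a prescribed distance from the wall, whatever the shape of the drop. This disproves the two-phase existence theorem stated by Eiter, Kyed and Shibata. We then determine what holds instead. Near a family of balls at rest, the flow reduces to an equation for the barycenters, governed by a drift field which depends linearly on the mean force. Its zeros decide the existence and stability of periodic solutions. Finally, the reduced dynamics is arbitrary. In any three-dimensional container, and for any two distinct viscosities, every hyperbolic attractor of every finite dimension occurs for finitely many drops under an arbitrarily small time-independent force. A single drop already has strange attractors.

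## 1 Introduction

For one viscous fluid in a bounded container, a small time-periodic force produces one periodic flow, and this flow attracts all others. This principle goes back to Serrin [14]. We ask what becomes of it when the container also holds drops of a second fluid.

Without force, the equilibria are balls at rest. Well-posedness and stability were proved by Köhne, Prüss and Wilke [10]; see also [13, 15]. Periodic forces were considered by Eiter, Kyed and Shibata [4]. They removed the eigenvalue $0$ of the linearized equations by following the barycenter, and stated the existence of periodic solutions near a given ball for the one-phase and the two-phase problem. Periodically forced layers, where the interface cannot drift away, are treated in [1, 3].

We show that for the two-phase problem the eigenvalue $0$ cannot be removed. Existence, uniqueness and stability of periodic solutions all fail for arbitrarily small forces. We give the criterion which replaces them, and prove that the dynamics hidden in this eigenvalue is universal.

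### 1.1 Non-existence of periodic solutions

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain with smooth boundary $S$. The drops occupy $\Omega_{+t}\Subset\Omega$, with boundary $\Gamma_t$ and unit outer normal $\mathbf n_t$. Both fluids have unit density. The viscosity $\mu$ equals $\mu_+>0$ in the drops and $\mu_->0$ outside, and $\sigma>0$ is the surface tension. As in [4], we consider

$$
\begin{aligned}
&\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u-\operatorname{Div}(\mu\mathbf D(\mathbf u)-\mathfrak p\mathbf I)=\mathbf f,\quad \operatorname{div}\mathbf u=0&&\text{in }\Omega\setminus\Gamma_t,\\
&[[\mu\mathbf D(\mathbf u)-\mathfrak p\mathbf I]]\mathbf n_t=\sigma H(\Gamma_t)\mathbf n_t,\quad[[\mathbf u]]=0,\quad V_{\Gamma_t}=\mathbf u\cdot\mathbf n_t&&\text{on }\Gamma_t,\\
&\mathbf u=0&&\text{on }S.
\end{aligned}\tag{1.1}
$$

Here $\mathbf D(\mathbf u)=\nabla\mathbf u+{}^\top\nabla\mathbf u$, $H(\Gamma_t)\mathbf n_t=\Delta_{\Gamma_t}x$, and $[[\cdot]]$ is the inner minus the outer trace. Solutions are strong solutions, as in [4] or [10]. Let $\Omega_\delta=\{x\in\Omega\mid\operatorname{dist}(x,S)>\delta\}$.

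**Theorem 1.** *For every $\delta>0$ there exist $\mathbf w\in C_0^\infty(\Omega)^N$ and $\epsilon_0>0$ with the following property. Let $0<\epsilon\le\epsilon_0$ and*

$$\mathbf f=-\epsilon\mu_-\Delta\mathbf w+\epsilon^2\mathbf w\cdot\nabla\mathbf w .$$

*Then no solution of (1.1) on $(0,\infty)$ satisfies $\emptyset\ne\Omega_{+t}\subset\Omega_\delta$ for all $t$. In particular, there is no such periodic solution, of any period, size or shape.*

**Remark 2.** Theorem 3 of [4] (we refer to the arXiv version) asserts that every small periodic force admits a periodic solution whose drop stays close to a given ball. Theorem 1 contradicts this. In [4] the barycenter is defined as a primitive of the mean velocity of the drop. It is periodic only if that velocity has time average zero, and in the two-phase problem nothing enforces this. The objection does not concern the one-phase theorem of [4], where the momentum balance is available.

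### 1.2 The drift field

A *configuration* consists of centers $\xi=(\xi_1,\dots,\xi_m)\in\mathbb R^{Nm}$ and radii $R_1,\dots,R_m$ such that the balls $B_k=B_{R_k}(\xi_k)$ have disjoint closures in $\Omega$. The case of [4] is $m=1$. Let $J$ be the space of solenoidal fields in $H^1_0(\Omega)^N$. Let $M_k\varphi$ be the mean of $\varphi$ over $B_k$, and put $M=(M_1,\dots,M_m)$. We set

$$
J_\xi=\{\varphi\in J\mid\varphi\cdot\mathbf n=M_k\varphi\cdot\mathbf n\text{ on }\partial B_k\text{ for all }k\},\qquad
a_\xi(\varphi,\psi)=\int_\Omega\frac\mu2\,\mathbf D(\varphi):\mathbf D(\psi)\,dx,
$$

where $\mu=\mu_+$ in the balls. If $\varphi\in J$ and $\varphi\cdot\mathbf n=c\cdot\mathbf n$ on $\partial B_k$, then $c=M_k\varphi$ by the divergence theorem. So $J_\xi$ consists of the flows which translate each ball without deforming it.

For a time-independent force $\mathbf g$, let $\mathbf U\in J_\xi$ solve $a_\xi(\mathbf U,\varphi)=(\mathbf g,\varphi)$ for all $\varphi\in J_\xi$. The *drift field* is

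$$\mathcal V_{\mathbf g}(\xi)=M\mathbf U\in\mathbb R^{Nm}.\tag{1.2}$$

Solutions near the rest state with centers $\xi^0$ are measured in the maximal regularity space $\mathbb E=\mathbb E(0,2\pi)$ of Section 2, in which that rest state is $0$. The *segments* of a solution are its restrictions to $(2\pi n,2\pi(n+1))$, shifted to $(0,2\pi)$. The volume of each drop is conserved, and we only consider solutions with the volumes $|B_k|$. We write $\mathbf f_S$ for the time average of $\mathbf f$.

**Theorem 3.** *Fix a configuration with centers $\xi^0$. There exist a ball $D$ centered at $\xi^0$ and a neighborhood $\mathcal U$ of $0$ in $\mathbb E$ such that the following holds for every $2\pi$-periodic $\mathbf f\in C^\infty(\overline\Omega\times\mathbb R)^N$ and all $|\epsilon|\le\epsilon_0(\mathbf f)$. Problem (1.1) with force $\epsilon\mathbf f$ has a $C^2$ family of solutions $z_\epsilon(\xi)\in\mathbb E$, $\xi\in D$, with barycenters $\xi$ at $t=0$, and:*

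1. *The segment following $z_\epsilon(\xi)$ is $z_\epsilon(\Pi_\epsilon(\xi))$ whenever $\Pi_\epsilon(\xi)\in D$, where*
$$\Pi_\epsilon(\xi)=\xi+2\pi\epsilon\,\mathcal V_{\mathbf f_S}(\xi)+O(\epsilon^2)\quad\text{in }C^1(D).$$
2. *If all segments of a solution on $\mathbb R$ lie in $\mathcal U$, they belong to the family. A solution with one segment in $\mathcal U$ can be continued, and approaches the family exponentially, as long as its barycenters stay in $D$.*
3. *If $\mathbf f$ is time-independent, the family is locally invariant under all time shifts. On it the barycenters satisfy*
$$\xi'=Y_\epsilon(\xi),\qquad Y_\epsilon=\epsilon\mathcal V_{\mathbf f}+O(\epsilon^2)\quad\text{in }C^1(D).$$

**Corollary 4.** *Let $\epsilon>0$ be small, and consider solutions with segments in $\mathcal U$ and barycenters in a sufficiently small neighborhood of $\xi^0$, which is independent of $\epsilon$.*

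1. *If $\mathcal V_{\mathbf f_S}(\xi^0)\neq0$, none of them has period $2\pi l$ for any $l\in\mathbb N$. This is the case for all $\mathbf f$ outside a subspace of codimension $Nm$.*
2. *If $\xi^0$ is a nondegenerate zero of $\mathcal V_{\mathbf f_S}$, exactly one of them has period $2\pi$. It is exponentially stable if all eigenvalues of $\nabla\mathcal V_{\mathbf f_S}(\xi^0)$ have negative real part, and unstable if one has positive real part.*

### 1.3 Universality

Let $X$ be a smooth vector field on the closed unit ball of $\mathbb R^d$, and let $\eta>0$. We say that given drops *realize $X$ with accuracy $\eta$* if there is $\mathbf g\in C^\infty_0(\Omega)^N$ with the following property. For all small $\epsilon>0$, problem (1.1) with force $\epsilon\mathbf g$ has a locally invariant and locally exponentially attracting $d$-dimensional $C^1$ manifold of solutions. This manifold has coordinates $q$, $|q|<1$, in which the motion is

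$$q'=\epsilon X_\epsilon(q),\qquad\|X_\epsilon-X\|_{C^1}<\eta .$$

**Theorem 5.** *Let $N=3$ and $\mu_+\ne\mu_-$. Let $\Omega$ and $\sigma$ be arbitrary.*

1. *There is a countable set of radii such that one drop of any other radius which fits into $\Omega$ realizes every vector field in dimension $d=3$ with every accuracy.*
2. *For every $d$, $X$ and $\eta$ there are finitely many drops which realize $X$ with accuracy $\eta$.*

**Corollary 6.** *Under the same assumptions, let $\Lambda$ be a hyperbolic attractor of a smooth flow in $\mathbb R^d$. For finitely many suitable drops and arbitrarily small smooth time-independent forces, (1.1) has an asymptotically stable invariant set on which the flow is topologically equivalent to that on $\Lambda$. If $d\le3$, one drop suffices.*

Thus one drop can have any finite number of stable steady states, or a stable periodic motion under a steady force, or a chaotic attractor such as the suspension of Plykin's attractor. All this happens at arbitrarily small Reynolds number.

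Theorem 1 says nothing about solutions which enter the layer $\Omega\setminus\Omega_\delta$. Corollary 4 does not decide degenerate cases such as $\mathbf f_S=0$, although Theorem 3 applies to them.

**Method.** Theorem 1 follows from Serrin's energy argument, applied relative to a flow which is rigid away from the wall. Theorem 3 is a center manifold reduction based on the linear theory of [10]. The drift field is the quasi-static mobility law of microhydrodynamics [9].

The main point is Theorem 5. The flow generated by dragging a drop has a kink on each interface. Derivatives with respect to the center amplify this kink, and this lets us prescribe Taylor coefficients of $\mathcal V_{\mathbf g}$. In the whole space the drift of a single drop is solenoidal, so it has no attractors. We show that the wall always destroys this constraint, by making the kinks at antipodal points different.

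Realizing vector fields on center manifolds is an idea of Poláčik [12]. The two-time-scale network in Section 5 follows Vakulenko [18], who also obtained strange attractors for thermal convection [19]. Universality results for the Euler equations on manifolds of high dimension are due to Tao [16] and Torres de Lizaur [17]. In chaotic advection [2] the particle paths of a given flow are chaotic. Here the chaos is in the solution of the equations itself.

**Further notation.** We write $(\cdot,\cdot)$ for the inner product of $L_2(\Omega)$, and $\mathbf a_\tau$ for the tangential part of a vector $\mathbf a$. On $\partial B_k$ we put $\mathcal B=\Delta_{\partial B_k}+(N-1)R_k^{-2}$. This operator is self-adjoint, its kernel consists of the functions $c\cdot\mathbf n$, and it is non-positive on functions of mean zero. A *Stokes flow* is a solution of the homogeneous stationary Stokes equations.

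## 2 Linearization principle

### 2.1 The equations in a fixed domain

Fix a configuration with centers $\xi^0$. Let $\Sigma$ be the union of its spheres, and let $p>N+2$. We write $\Gamma_t=\{y+h(y,t)\mathbf n(y)\mid y\in\Sigma\}$ and use the Hanzawa transform $\Theta_h$ of [10]. Let $\mathbf v=\mathbf u\circ\Theta_h$. Let $\mathfrak q$ be $\mathfrak p\circ\Theta_h$ minus the pressure at rest, normalized to have mean zero. For a bounded interval $I$, the space $\mathbb E(I)$ consists of all $z=(\mathbf v,\mathfrak q,h)$ with

$$
\begin{aligned}
&\mathbf v\in H^1_p(I,L_p(\Omega))\cap L_p(I,H^2_p(\Omega\setminus\Sigma)),\qquad[[\mathbf v]]=0,\quad\mathbf v|_S=0,\\
&\mathfrak q\in L_p(I,H^1_p(\Omega\setminus\Sigma)),\qquad[[\mathfrak q]]\in\mathbb G^{1}(I),\\
&h\in L_p(I,W_p^{3-1/p}(\Sigma)),\qquad\partial_th\in\mathbb G^{2}(I),
\end{aligned}
$$

where $\mathbb G^j(I)=W_p^{j/2-1/2p}(I,L_p(\Sigma))\cap L_p(I,W_p^{j-1/p}(\Sigma))$. The linearized operator is

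$$
\mathbb Lz=\big(\partial_t\mathbf v-\operatorname{Div}(\mu\mathbf D(\mathbf v)-\mathfrak q\mathbf I),\ \operatorname{div}\mathbf v,\ [[\mu\mathbf D(\mathbf v)-\mathfrak q\mathbf I]]\mathbf n-\sigma(\mathcal Bh)\mathbf n,\ \partial_th-\mathbf v\cdot\mathbf n\big).
$$

It takes values in

$$
\mathbb F(I)=L_p(I,L_p(\Omega))^N\times\big(H^1_p(I,\dot H_p^{-1}(\Omega))\cap L_p(I,H_p^1(\Omega\setminus\Sigma))\big)\times\mathbb G^1(I)^N\times\mathbb G^2(I).
$$

A left subscript $0$ means that all existing time traces vanish at the left end of $I$. We quote the following from [10]; see also [13].

**Theorem 7.**

1. *$\mathbb L:{}_0\mathbb E(I)\to{}_0\mathbb F(I)$ is an isomorphism.*
2. *For $\mathbf f=0$, problem (1.1) takes the form $\mathbb Lz=\mathbb N(z)$. The map $\mathbb N:\mathbb E(I)\to\mathbb F(I)$ is $C^\infty$ near $0$, is local in time, maps ${}_0\mathbb E$ to ${}_0\mathbb F$, and satisfies $\mathbb N(0)=0$, $\mathbb N'(0)=0$.*
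3. *After elimination of the pressure, $\mathbb Lz=0$ defines an analytic semigroup $e^{tA}$ on $X_0=L_{p,\sigma}(\Omega)\times W_p^{2-1/p}(\Sigma)$, and $A$ has compact resolvent.*

The next lemma is also known [10, 15]. We include the short proof for several balls.

**Lemma 8.** *The number $0$ is a semisimple eigenvalue of $A$. Its eigenspace consists of the pairs $(0,h)$ with $h$ affine on each sphere. All other eigenvalues have negative real part.*

*Proof.* An eigenfunction with eigenvalue $\lambda$ satisfies

$$\lambda\|\mathbf v\|_{L_2}^2+a_{\xi^0}(\mathbf v,\overline{\mathbf v})-\sigma\overline\lambda\int_\Sigma(\mathcal Bh)\overline h=0 .$$

If $\lambda\ne0$, then $h=\mathbf v\cdot\mathbf n/\lambda$ has mean zero on each sphere. So $\operatorname{Re}\lambda\ge0$ forces $\mathbf v=0$ and $h=0$. If $\lambda=0$, then $\mathbf v=0$ and $\mathcal Bh$ is constant on each sphere, which gives the eigenspace.

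Suppose that $A(\mathbf v,h)=(0,h_0)$ with $h_0$ affine on each sphere. Then $h_0=\mathbf v\cdot\mathbf n$ has mean zero on each sphere, so $\mathcal Bh_0=0$. Hence $a_{\xi^0}(\mathbf v,\overline{\mathbf v})=\sigma\int_\Sigma(\mathcal Bh)\overline{h_0}=0$, and $h_0=0$. ∎

### 2.2 The period map

Let $\theta\in C^\infty_0(\mathbb R^{Nm})$ be a cut-off function, to be chosen in Section 3. We replace the force by $\epsilon\theta(\xi(t))\mathbf f$, where $\xi(t)$ is the vector of barycenters, a smooth function of $h(t)$. The modified problem reads

$$\mathcal F_\epsilon(z):=\mathbb Lz-\mathbb N(z)-\epsilon\big(\theta(\xi(t))\,\mathbf f(\Theta_h,t),0,0,0\big)=0.\tag{2.1}$$

The map $\mathcal F_\epsilon$ is smooth near $0$ and local in time. By Theorem 7 (1), two small functions with the same image under $\mathcal F_\epsilon$ coincide if their difference lies in ${}_0\mathbb E$.

To avoid compatibility conditions, we define the period map on segments instead of initial values. Choose $\chi_1\in C_0^\infty(0,2\pi)$ with $\chi_1=1$ on $[1,5]$. Choose a smooth $\chi_2$ with $\chi_2=1$ for $t\le2$ and $\chi_2=0$ for $t\ge3$. For small $z\in\mathbb E$, the implicit function theorem gives a unique small $Z\in{}_0\mathbb E(0,6\pi)$ with

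$$\mathcal F_\epsilon(Z)=\chi_2\mathcal F_\epsilon(\chi_1z).\tag{2.2}$$

We set $P_\epsilon(z)=Z(\cdot+2\pi)|_{(0,2\pi)}$. This map is smooth in $(z,\epsilon)$. Its domain in $z$ can be taken independent of $\mathbf f$ and $\theta$, provided $\epsilon$ is small in dependence on them.

**Lemma 9.** *The segment $P_\epsilon(z)$ always solves (2.1). If $z$ solves (2.1), then $P_\epsilon(z)$ is the next segment of $z$. The operator $P_0'(0)$ has $1$ as a semisimple eigenvalue of multiplicity $m(N+1)$, and the rest of its spectrum lies in a disc of radius less than $1$.*

*Proof.* The right side of (2.2) vanishes for $t\ge3$, which proves the first claim.

Let $z$ be a solution. Then $\mathcal F_\epsilon(\chi_1z)=0$ on $(1,5)$. Hence $\mathcal F_\epsilon(Z)=\mathcal F_\epsilon(\chi_1z)$ on $(0,5)$, and $\mathcal F_\epsilon(Z)=0$ for $t>1$. Uniqueness gives $Z=\chi_1z$ on $(0,5)$, and then $Z=z$ on $(1,2\pi)$.

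For the linearized construction we have $P_0'(0)=\mathcal J\mathcal K$. Here $\mathcal Kz\in X_0$ is the value of $(\mathbf v,h)$ for $Z$ at $t=4$, and $\mathcal Jx\in\mathbb E$ is the solution $e^{(t+2\pi-4)A}x$ with its pressure. Both operators are bounded, and $\mathcal K\mathcal J=e^{2\pi A}$. The operators $\mathcal J\mathcal K$ and $\mathcal K\mathcal J$ have the same nonzero spectrum, with the same Jordan structure. Lemma 8 completes the proof. ∎

## 3 Derivation of the reduced equation

We use the center manifold theorem for maps [7, 11] in the following form.

**Theorem 10.** *Let $P_0$ be a smooth map near the fixed point $0$ of a Banach space. Assume that $1$ is a semisimple eigenvalue of $P_0'(0)$ with finite-dimensional eigenspace $E_c$, and that the rest of the spectrum lies in a disc of radius less than $1$. Then there are arbitrarily small neighborhoods $\mathcal U_0$ of $0$ with the following property. For every smooth perturbation $P_\epsilon$ of $P_0$ and all small $\epsilon$, there is a graph $W_\epsilon\subset\mathcal U_0$ over the projection of $\mathcal U_0$ to $E_c$, of class $C^3$ jointly with $\epsilon$, such that:*

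- *$W_\epsilon$ is locally invariant;*
- *$W_\epsilon$ contains every two-sided orbit which stays in $\mathcal U_0$;*
- *the distance of an orbit to $W_\epsilon$ decays geometrically while the orbit stays in $\mathcal U_0$.*

The neighborhood does not depend on the perturbation. Indeed, in the usual proof it only has to make the nonlinear part of $P_0$ small, and $\epsilon$ is then taken small.

**Proof of Theorem 3.** *Step 1: the family.* Apply Theorem 10 to the period map. The rest states with nearby centers and radii are fixed points of $P_0$. They form a manifold of dimension $m(N+1)$, which therefore coincides with $W_0$ near $0$.

Choose $r$ so small that the rest states with the given radii and $|\xi-\xi^0|\le4r$ lie in the interior of $\mathcal U_0$. Let $\theta=1$ for $|\xi-\xi^0|\le2r$ and $\theta=0$ for $|\xi-\xi^0|\ge3r$.

For small $\epsilon$, the barycenters and volumes at $t=0$ are coordinates on $W_\epsilon$ near these states, and $P_\epsilon|_{W_\epsilon}$ is $C^1$-close to the identity. So each point of $W_\epsilon$ near these states is an image under $P_\epsilon$. By Lemma 9 it solves (2.1), and $P_\epsilon$ preserves its volumes. Fixing the volumes, we obtain solutions $z_\epsilon(\xi)$, $|\xi-\xi^0|\le4r$, and a map $\Pi_\epsilon$ with

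$$P_\epsilon(z_\epsilon(\xi))=z_\epsilon(\Pi_\epsilon(\xi)).$$

Both are $C^3$ in $(\xi,\epsilon)$. For $\epsilon=0$ we have the rest states and the identity. Hence $\Pi_\epsilon=\mathrm{id}+\epsilon\Pi^1+O(\epsilon^2)$ in $C^1$.

*Step 2: computation of $\Pi^1$.* Fix $\xi$, and let $(\mathbf u,\Gamma_t)$ be the solution $z_\epsilon(\xi)$. For solenoidal $\varphi\in C_0^\infty(\Omega)^N$,

$$
(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u,\varphi)+\int_\Omega\frac\mu2\mathbf D(\mathbf u):\mathbf D(\varphi)-\sigma\int_{\Gamma_t}(H-H_0)\,\varphi\cdot\mathbf n_t=\epsilon\theta(\xi(t))(\mathbf f,\varphi).\tag{3.1}
$$

Here $H_0=-(N-1)/R_k$ on the $k$-th component. It may be subtracted because $\varphi$ has no flux through any component.

Let $\dot{\mathbf u}$ and $\dot h$ be the $\epsilon$-derivatives at $\epsilon=0$ of the velocity and of the normal displacement from the spheres $\partial B_{R_k}(\xi_k)$. The state at $t=2\pi$ is the initial state of $z_\epsilon(\Pi_\epsilon(\xi))$, and all velocities vanish for $\epsilon=0$. Therefore

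$$\dot{\mathbf u}(2\pi)=\dot{\mathbf u}(0),\qquad\dot h(2\pi)-\dot h(0)=\Pi^1_k(\xi)\cdot\mathbf n\ \text{ on the $k$-th sphere}.$$

Since $\partial_t\dot h=\dot{\mathbf u}\cdot\mathbf n$, the time average $\dot{\mathbf u}_S$ belongs to $J_\xi$, and $M\dot{\mathbf u}_S=\Pi^1(\xi)/2\pi$.

Divide (3.1) by $\epsilon$, let $\epsilon\to0$, and average in time. This gives

$$a_\xi(\dot{\mathbf u}_S,\varphi)-\sigma\sum_k\int_{\partial B_k}(\mathcal B\dot h_S)\,\varphi\cdot\mathbf n=\theta(\xi)(\mathbf f_S,\varphi).$$

By density this holds for all $\varphi\in J$. For $\varphi\in J_\xi$ the surface integrals vanish, because $\mathcal B(\varphi\cdot\mathbf n)=0$. Comparison with (1.2) yields $\Pi^1=2\pi\theta\,\mathcal V_{\mathbf f_S}$.

Let $D=\{|\xi-\xi^0|<r\}$, and take $\mathcal U$ much smaller than $\mathcal U_0$ and $r$. Along the solutions in assertions (1) and (2) we then have $\theta=1$, so they solve (1.1). These assertions now follow from Theorem 10.

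*Step 3: time-independent forces.* If $|\xi-\xi^0|\ge3r$, the rest state solves (2.1). It therefore lies on $W_\epsilon$, and $\Pi_\epsilon(\xi)=\xi$. Thus $\Pi_\epsilon$ is a diffeomorphism of the closed ball of radius $3r$, and each $z_\epsilon(\xi)$ over this ball extends to a solution on $\mathbb R$.

By the smooth dependence of $Z$ in (2.2), this solution is $O(\epsilon)$-close to a rest state over that ball on every time interval of length $2\pi$. The problem (2.1) is now autonomous. So every time shift of the solution is a two-sided orbit in $\mathcal U_0$, and hence lies on $W_\epsilon$.

Consequently $\xi'=Y_\epsilon(\xi)$, where $Y_\epsilon(\xi)$ is the vector of mean velocities of the drops of $z_\epsilon(\xi)$ at $t=0$. This field is $C^3$ in $(\xi,\epsilon)$ and vanishes for $\epsilon=0$. Its time-$2\pi$ map is $\Pi_\epsilon$. By Step 2, $Y_\epsilon=\epsilon\theta\mathcal V_{\mathbf f}+O(\epsilon^2)$ in $C^1$. ∎

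## 4 On the linearized stationary problem

### 4.1 The range of the drift field

For $c=(c_1,\dots,c_m)\in\mathbb R^{Nm}$, let $\Psi_c\in J_\xi$ solve

$$a_\xi(\Psi_c,\varphi)=c\cdot M\varphi\qquad\text{for all }\varphi\in J_\xi.\tag{4.1}$$

This is the flow produced by pulling the $k$-th ball with the force $c_k$. By symmetry of $a_\xi$,

$$c\cdot\mathcal V_{\mathbf g}(\xi)=(\mathbf g,\Psi_c).\tag{4.2}$$

Since $M$ maps $J_\xi$ onto $\mathbb R^{Nm}$, we have $\Psi_c\ne0$ for $c\ne0$.

The field $\Psi_c$ is a Stokes flow in each phase. On each sphere it is continuous, its normal component is that of a translation, and its shear stress is continuous. We denote this shear stress by

$$s_{c,k}(\mathbf n)=(\mu\mathbf D(\Psi_c)\mathbf n)_\tau\quad\text{at the point }\xi_k+R_k\mathbf n,\qquad|\mathbf n|=1.$$

Elliptic regularity for this coercive transmission problem shows that $\Psi_c$ is smooth up to the spheres from either side. Continuity and $\operatorname{div}\Psi_c=0$ give

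$$[[\partial_{\mathbf n}\Psi_c]]=(\mu_+^{-1}-\mu_-^{-1})\,s_{c,k}.\tag{4.3}$$

**Lemma 11.** *In each phase, up to the spheres, $\Psi_c$ is jointly smooth in $x$ and the configuration. The map from configurations to $s_{c,k}\in C(S^{N-1})^N$ is real analytic.*

*Proof.* Map a fixed configuration to a nearby one by a diffeomorphism which is a similarity near each ball, is the identity near $S$, and depends affinely on the centers and radii. Its Piola transform identifies the spaces $J_\xi$. Then (4.1) becomes a coercive problem on a fixed space with analytic dependence on the parameters. Its solution is analytic with values in $H^1$. Near the spheres the transformed equations do not depend on the parameters, so local regularity upgrades this to every piecewise $C^l$ norm there. Elsewhere we use interior regularity. ∎

From now on $N=3$ and $\mu_+\ne\mu_-$. For a unit vector $\mathbf n$ and $\tau\perp\mathbf n$, define $b(k,\mathbf n,\tau)\in\mathbb R^{3m}$ by

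$$c\cdot b(k,\mathbf n,\tau)=\tau\cdot s_{c,k}(\mathbf n)\qquad\text{for all }c.$$

For a given configuration, let $\mathcal P$ be the linear span of the polynomial vector fields

$$x=(x_1,\dots,x_m)\mapsto(\mathbf n\cdot x_k)^j\,b(k,\mathbf n,\tau)\tag{4.4}$$

on $\mathbb R^{3m}$, where $j\ge0$ and $k,\mathbf n,\tau$ are arbitrary.

**Lemma 12.** *For every $X\in\mathcal P$ there are $\mathbf g_\delta\in C^\infty_0(\Omega)^3$ such that*

$$\delta^{-1}\mathcal V_{\mathbf g_\delta}(\xi^0+\delta x)\to X(x)\quad\text{in }C^1_{\rm loc}(\mathbb R^{3m})\text{ as }\delta\to0,$$

*where $\xi^0$ denotes the centers of the configuration.*

*Proof.* By linearity we may assume that $X$ is the field (4.4). It suffices to find $\mathbf g$ with $\mathcal V_{\mathbf g}(\xi^0+x)=X(x)+O(|x|^{j+1})$, since we can then take $\mathbf g_\delta=\delta^{1-j}\mathbf g$.

The Taylor polynomials of degree $j$ of the fields $\mathcal V_{\mathbf g}$ form a linear space. We must show that every functional annihilating this space annihilates $X$. So assume that

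$$\sum_{|\alpha|\le j}c^\alpha\cdot\partial^\alpha\mathcal V_{\mathbf g}(\xi^0)=0\qquad\text{for all }\mathbf g.$$

By (4.2), the distribution $T=\sum_\alpha\partial_\xi^\alpha\Psi_{c^\alpha}|_{\xi=\xi^0}$ vanishes in $\Omega$.

We examine its strongest singularity on $\partial B_k$. Write $y$ for the point of $\Omega$, and let $\rho=R_k-|y-\xi_k|$. By Lemma 11, near this sphere

$$\Psi_c=\Phi_c+\max(\rho,0)\,\beta_c,$$

with $\Phi_c$ and $\beta_c$ smooth in $(y,\xi)$. By (4.3), $\beta_c$ is a fixed nonzero multiple of $s_{c,k}$ on the sphere. Moreover, $\nabla_{\xi_k}\rho=\mathbf n$, and $\rho$ does not depend on the other centers.

Let $Q(\mathbf n)=\sum\mathbf n^\alpha c^\alpha$, where the sum runs over those $\alpha$ of length $j$ which involve $\xi_k$ only. Apply two radial derivatives to $T$. The result is $\beta_{Q(\mathbf n)}$ times the $j$-th derivative of the Dirac measure in $\rho$, plus lower derivatives of that measure with smooth coefficients, plus a bounded function. Since $T=0$, we obtain

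$$s_{Q(\mathbf n),k}(\mathbf n)=0\qquad\text{for all }\mathbf n.$$

The value of the functional on $X$ is $j!\,Q(\mathbf n)\cdot b(k,\mathbf n,\tau)=j!\,\tau\cdot s_{Q(\mathbf n),k}(\mathbf n)=0$. ∎

The points $\mathbf n$ and $-\mathbf n$ give the same linear form up to sign. Hence $\mathcal P$ also contains $(\mathbf n\cdot x_k)^jb^\pm(k,\mathbf n,\tau)$, where

$$b^\pm(k,\mathbf n,\tau)=\tfrac12\big(b(k,\mathbf n,\tau)\pm b(k,-\mathbf n,\tau)\big).$$

### 4.2 Small drops and the effect of the wall

Let $G$ be the fundamental solution of the Stokes system with viscosity $\mu_-$. For $y\in\Omega$ and $e\in\mathbb R^3$, let $\mathbf h^y_e$ be the Stokes flow in $\Omega$ with boundary value $-G(\cdot-y)e$. Then $G(\cdot-y)e+\mathbf h^y_e$ is the Green function applied to $e$. We set

$$E_e(y)=\tfrac12\mathbf D(\mathbf h_e^y)(y).$$

This is a symmetric trace-free matrix, linear in $e$ and real analytic in $y$.

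We shall use the following correction several times. Let $\varphi$ be smooth and solenoidal near $y$. Cutting off a vector potential of $\varphi(y)-\varphi$ gives a solenoidal field $\varphi_R$, supported in $B_{2R}(y)$, with

$$\varphi+\varphi_R=\varphi(y)\ \text{ in }B_R(y),\qquad\|\nabla\varphi_R\|_{L_2}\le CR^{3/2}.\tag{4.5}$$

**Lemma 13.** *Fix distinct centers in $\Omega$, and let all radii equal $R$. There are constants $\gamma_1,\gamma_2\ne0$ such that, as $R\to0$,*

$$s_{c,k}(\mathbf n)=\gamma_1R^{-2}(c_k)_\tau+\gamma_2(E^k_c\mathbf n)_\tau+o(1)$$

*uniformly in $\mathbf n$. Here $E^k_c$ is $E_{c_k}(\xi_k)$ plus the rate of strain at $\xi_k$ of $\sum_{j\ne k}\big(G(\cdot-\xi_j)c_j+\mathbf h_{c_j}^{\xi_j}\big)$.*

*Proof.* By linearity, let only $c_j=e$ be nonzero. Let $\Psi^0$ solve (4.1) in $\mathbb R^3$ with the single ball $B_j$. This is the Hadamard–Rybczynski flow [9]. By scaling and $O(3)$-equivariance its shear stress is $\gamma_1R^{-2}e_\tau$. Away from $\xi_j$ it converges smoothly to $G(\cdot-\xi_j)e$.

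Let $\mathbf h^R$ be the Stokes flow in $\Omega$ with boundary value $-\Psi^0$, and put $\Phi=\Psi^0+\mathbf h^R\in J$. Near $\xi_k$ define the incident flow $\Phi_k$ to be $\Phi$ if $k\ne j$, and $\mathbf h^R$ if $k=j$. These flows are uniformly smooth, and their rates of strain at $\xi_k$ tend to $E^k_c$. For $\psi\in J_\xi$,

$$a_\xi(\Phi,\psi)-e\cdot M_j\psi=\frac{\mu_+-\mu_-}2\sum_k\int_{B_k}\mathbf D(\Phi_k):\mathbf D(\psi)=O(R^{3/2})\|\nabla\psi\|_{L_2}.$$

Adding the corrections (4.5) of the $\Phi_k$ to $\Phi$ gives an element of $J_\xi$. Coercivity then shows that $W=\Psi_c-\Phi$ satisfies $\|\nabla W\|_{L_2}\le CR^{3/2}$.

Hence $R^{-1}W(\xi_k+Ry)$ is bounded in $\dot H^1(\mathbb R^3)$. Every weak limit is the unique finite-energy disturbance of the limiting linear incident flow by a force-free spherical drop. By local regularity, the convergence holds in $C^1$ up to the unit sphere from either side. The rotational part of the linear flow causes no shear. By equivariance, a pure strain $E$ causes the shear stress $\gamma_2(E\mathbf n)_\tau$. This proves the expansion.

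Suppose that $\gamma_1$ or $\gamma_2$ vanishes. The corresponding inner flow has no shear stress and the normal velocity of a translation. By the energy identity it is rigid. The outer flow is then the classical flow around a rigid sphere. Its traction is a nonzero multiple of $e$, respectively of $E\mathbf n$, up to a constant pressure [9]. The tangential part of this traction does not vanish, which is a contradiction. ∎

The first term of the expansion is even in $\mathbf n$ and the second is odd. Therefore, with $\tau^{(k)}\in\mathbb R^{3m}$ denoting $\tau$ placed in the $k$-th slot,

$$R^2\,b^+(k,\mathbf n,\tau)\to\gamma_1\tau^{(k)},\qquad c\cdot b^-(k,\mathbf n,\tau)\to\gamma_2\,\tau\cdot E^k_c\mathbf n.\tag{4.6}$$

**Lemma 14.** *The set $\Omega^*$ of all $y\in\Omega$ such that $\tau\cdot E_{\mathbf n}(y)\mathbf n\ne0$ for some orthonormal pair $\mathbf n,\tau$ is open and dense.*

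*Proof.* Openness is clear. Let $y\notin\Omega^*$. The quadratic map $\mathbf n\mapsto E_{\mathbf n}\mathbf n$ is everywhere parallel to $\mathbf n$, so it equals $(\beta\cdot\mathbf n)\mathbf n$ for some $\beta$. The trilinear form

$$(u,v,w)\mapsto w\cdot E_uv-(\beta\cdot u)(v\cdot w)$$

is then antisymmetric in $u,v$ and symmetric in $v,w$. Such a form vanishes. Hence $E_u=(\beta\cdot u)\mathbf I$, and taking the trace gives $E_u(y)=0$ for all $u$.

If $\Omega^*$ were not dense, analyticity would give $E\equiv0$ in $\Omega$. Fix a unit vector $e$ and put $\varrho(y)=e\cdot\mathbf h^y_e(y)$. The symmetry of the Green function gives

$$e\cdot\nabla\varrho=2\,e\cdot E_ee=0 .$$

So $\varrho$ is constant on segments in $\Omega$ with direction $e$.

Extend $\mathbf h^y_e$ by $-G(\cdot-y)e$ outside $\Omega$, and call the extension $\tilde{\mathbf h}$. Write $\langle\varphi,\psi\rangle=\frac{\mu_-}2\int_{\mathbb R^3}\mathbf D(\varphi):\mathbf D(\psi)$. Then $\langle G(\cdot-y)e,\tilde{\mathbf h}\rangle=\varrho(y)$. Also $\langle G(\cdot-y)e+\tilde{\mathbf h},\tilde{\mathbf h}\rangle=0$, because the first factor is solenoidal and vanishes outside $\Omega$, while $\tilde{\mathbf h}$ is a Stokes flow in $\Omega$. Hence

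$$-\varrho(y)=\langle\tilde{\mathbf h},\tilde{\mathbf h}\rangle\ge\frac{\mu_-}2\int_{\mathbb R^3\setminus\Omega}|\mathbf D(G(\cdot-y)e)|^2dx .$$

The integrand is a nonzero homogeneous function of degree $-4$ in $x-y$, so the right side tends to infinity as $y\to S$. Following a segment with direction $e$ to the wall gives a contradiction. ∎

**Proposition 15.** *Let $m=1$. For all $R$ outside a countable set, there is a dense set of admissible centers at which $\mathcal P$ contains all polynomial vector fields on $\mathbb R^3$.*

*Proof.* Let $\xi\in\Omega^*$, with $\mathbf n,\tau$ as in Lemma 14, and put $\tau'=\mathbf n\times\tau$. By (4.6), the vectors

$$b^+(1,\mathbf n,\tau),\qquad b^+(1,\mathbf n,\tau'),\qquad b^-(1,\mathbf n,\tau)$$

are independent for small $R$. Indeed, after normalization the first two tend to a basis of $\mathbf n^\perp$, and the $\mathbf n$-component of the third has a nonzero limit.

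Their determinant is analytic in $R\in(0,\operatorname{dist}(\xi,S))$, so it has at most countably many zeros. We exclude these radii for all $\xi$ in a countable dense subset of $\Omega^*$.

For any remaining radius, the independence persists for all directions near $\mathbf n$. Thus $\mathcal P$ contains $(\mathbf n'\cdot x)^je$ for all $j$, all $e\in\mathbb R^3$ and all $\mathbf n'$ in an open subset of the sphere. These fields span all polynomial fields. ∎

### 4.3 Several drops

**Lemma 16.** *For an open dense set of configurations of $m$ balls, the map $c\mapsto s_{c,k}$ is injective on $\mathbb R^{3m}$ for every $k$.*

*Proof.* The set of configurations is connected, since balls can be shrunk and then moved freely. Injectivity is the non-vanishing of a Gram determinant, which is analytic by Lemma 11. So it suffices to find one good configuration for each $k$.

By Lemma 13 we can choose $B=B_k$ so small that injectivity holds when $B$ is the only drop. For a smooth tangential field $\tau$ on $\partial B$, let $\varphi_\tau\in J$ equal $\tau$ on $\partial B$ and be a Stokes flow on either side. We impose the six conditions that the outer flow exerts no force and no torque on $\partial B$. By Green's formula, these conditions are continuous in $\tau\in L_2(\partial B)$.

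Fix distinct directions $\mathbf n_j$, $j\ne k$. No nontrivial combination of point values of $\tau$ and of its surface divergence is continuous in $L_2$. Hence there is a space $\mathcal T$ of fields satisfying the six conditions on which

$$\tau\mapsto\big(\tau(\mathbf n_j),\operatorname{div}_{\partial B}\tau(\mathbf n_j)\big)_{j\ne k}$$

is bijective. Put $\xi_j=\xi_k+(R_k+l)\mathbf n_j$. The tangential part of $\varphi_\tau(\xi_j)$ is $\tau(\mathbf n_j)+O(l)$, and its normal part is $-l\operatorname{div}_{\partial B}\tau(\mathbf n_j)+O(l^2)$. We fix $l>0$ so small that $\tau\mapsto(\varphi_\tau(\xi_j))_{j\ne k}$ is bijective on $\mathcal T$.

Give the balls centered at these $\xi_j$ the radius $R$. Suppose that along a sequence $R\to0$ there are unit vectors $c$ with $s_{c,k}=0$. As in the proof of Lemma 13, $\Psi_c$ is then rigid in $B$. The embedding $H^1\subset L_6$ gives $\|\nabla\Psi_c\|_{L_2}\le CR^{-1/2}$.

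Test (4.1) with $\varphi_\tau$ plus its corrections (4.5) at the points $\xi_j$. This gives

$$\sum_{j\ne k}c_j\cdot\varphi_\tau(\xi_j)=\frac{\mu_-}2\int_{\Omega\setminus B}\mathbf D(\Psi_c):\mathbf D(\varphi_\tau)+O(R).$$

The integral is the work of the traction of $\varphi_\tau$ against a rigid motion of $\partial B$, so it vanishes for $\tau\in\mathcal T$. Hence $c_j=O(R)$ for $j\ne k$, and these forces contribute $O(R^{1/2})$ to $\Psi_c$ in $H^1$.

By (4.5) and coercivity, the flow produced by $c_k$ differs from the corresponding flow for the single drop $B$ by $O(R^{3/2})$ in $H^1$. In the limit we obtain a single-drop flow with a unit force which is rigid in $B$. Its shear stress vanishes, contrary to the choice of $B$. ∎

**Proposition 17.** *For every $m$ there exist a configuration, an $m$-dimensional subspace $L\subset\mathbb R^{3m}$ with linear coordinates $p_1,\dots,p_m$, and a linear field $\mathbf A\in\mathcal P$ such that:*

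1. *$\ker\mathbf A=L$, $\mathbb R^{3m}=L\oplus\operatorname{ran}\mathbf A$, and all eigenvalues of $\mathbf A$ on $\operatorname{ran}\mathbf A$ have negative real part.*
2. *Let $\pi$ be the projection onto $L$ along $\operatorname{ran}\mathbf A$. Every field on $L$ of the form $\sum_kF_k(p_k)$, with polynomials $F_k:\mathbb R\to L$, equals $\pi X|_L$ for some $X\in\mathcal P$.*

*Proof.* Choose distinct centers in $\Omega^*$, and pairs $\mathbf n_k,\tau_k$ as in Lemma 14. Change the sign of $\tau_k$ if necessary, so that $\gamma_2\tau_k\cdot E_{\mathbf n_k}(\xi_k)\mathbf n_k<0$. Let $\mathbf n_k''=\mathbf n_k\times\tau_k$, and put

$$L=\{x\mid\mathbf n_k\cdot x_k=\tau_k\cdot x_k=0\text{ for all }k\},\qquad p_k=\mathbf n''_k\cdot x_k .$$

For equal radii $R$ and a parameter $\kappa>0$, define

$$
\mathbf Ax=\sum_{k=1}^m\Big\{\frac{kR^2}{\gamma_1}\Big[(\mathbf n_k\cdot x_k)\,b^+(k,\mathbf n_k,\tau_k)-(\tau_k\cdot x_k)\,b^+(k,\tau_k,\mathbf n_k)\Big]+\kappa(\mathbf n_k\cdot x_k)\,b^-(k,\mathbf n_k,\tau_k)\Big\}.
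$$

This field belongs to $\mathcal P$ and vanishes on $L$. By (4.6), the induced map on $\mathbb R^{3m}/L$ has a limit as $R\to0$.

For $\kappa=0$ the limit is block diagonal, with the simple eigenvalues $\pm ik$, $k=1,\dots,m$. The $\kappa$-derivative of the real part of the $k$-th pair is half the trace of the $k$-th diagonal block of the perturbation. It equals $\frac12\gamma_2\tau_k\cdot E_{\mathbf n_k}(\xi_k)\mathbf n_k<0$. Fixing first $\kappa$ and then $R$ small, we obtain (1).

Property (1) survives small changes of the configuration, with the same formula for $\mathbf A$. So we may also assume the conclusion of Lemma 16. Then, for each $k$, the vectors $b(k,\mathbf n,\tau)$ span $\mathbb R^{3m}$. By continuity this remains true if we only use directions with $\mathbf n\cdot\mathbf n''_k\ne0$. On $L$ we have $(\mathbf n\cdot x_k)^j=(\mathbf n\cdot\mathbf n_k'')^jp_k^j$, which proves (2). ∎

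## 5 Proofs of main results

**Proof of Theorem 1.** Choose $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $\overline{\Omega_\delta}$, and put

$$\mathbf w=(\partial_2(x_2\chi),-\partial_1(x_2\chi),0,\dots,0).$$

This field is solenoidal and equals $\mathbf e_1$ near $\overline{\Omega_\delta}$.

Suppose that $\Omega_{+t}\subset\Omega_\delta$ on $(0,T)$, and let $\mathbf z=\mathbf u-\epsilon\mathbf w$. Since $\mathbf D(\mathbf w)=0$ in the drops, we have $\mu\mathbf D(\mathbf w)=\mu_-\mathbf D(\mathbf w)$. Therefore, for $\varphi\in J$,

$$(\partial_t\mathbf z+\mathbf u\cdot\nabla\mathbf z+\epsilon\mathbf z\cdot\nabla\mathbf w,\varphi)+\int_\Omega\frac\mu2\mathbf D(\mathbf z):\mathbf D(\varphi)=\sigma\int_{\Gamma_t}H\,\varphi\cdot\mathbf n_t .$$

Take $\varphi=\mathbf z$. We have $\int_{\Gamma_t}H\,\mathbf e_1\cdot\mathbf n_t=0$ and $\frac d{dt}|\Gamma_t|=-\int_{\Gamma_t}H\,\mathbf u\cdot\mathbf n_t$. Hence

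$$\frac d{dt}\Big(\frac12\|\mathbf z\|_{L_2}^2+\sigma|\Gamma_t|\Big)+\int_\Omega\frac\mu2|\mathbf D(\mathbf z)|^2=-\epsilon(\mathbf z\cdot\nabla\mathbf w,\mathbf z).$$

The dissipation is at least $\nu\|\mathbf z\|_{L_2}^2$, where $\nu$ is $\min(\mu_+,\mu_-)$ times the first Dirichlet eigenvalue of $\Omega$. Choose $\epsilon_0$ with $\epsilon_0\|\nabla\mathbf w\|_{L_\infty}\le\nu/2$. Then $\int_0^T\|\mathbf z\|_{L_2}^2dt\le K$, where $K$ depends only on the initial state and on $\nu$.

The barycenter $\xi(t)$ of $\Omega_{+t}$ satisfies $\xi'=\epsilon\mathbf e_1+|\Omega_{+t}|^{-1}\int_{\Omega_{+t}}\mathbf z\,dx$, and the volume is constant. It follows that

$$\epsilon T\le\operatorname{diam}\Omega+|\Omega_{+0}|^{-1/2}(KT)^{1/2}.$$

This bounds $T$. ∎

**Proof of Corollary 4.** By Theorem 3 (2), periodic solutions correspond to periodic points of $\Pi_\epsilon$.

In case (1), the function $\xi\mapsto\mathcal V_{\mathbf f_S}(\xi^0)\cdot\xi$ strictly increases under $\Pi_\epsilon$ on a fixed neighborhood of $\xi^0$. So there are no periodic orbits there. The codimension follows from (4.2) and the injectivity of $c\mapsto\Psi_c$.

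In case (2), the map $(\Pi_\epsilon-\mathrm{id})/2\pi\epsilon$ tends to $\mathcal V_{\mathbf f_S}$ in $C^1$. It therefore has exactly one zero near $\xi^0$, at a distance $O(\epsilon)$. At this zero,

$$\nabla\Pi_\epsilon=\mathbf I+2\pi\epsilon\nabla\mathcal V_{\mathbf f_S}(\xi^0)+o(\epsilon).$$

Together with the exponential attraction to the family, this gives the stability assertions. ∎

**Proof of Theorem 5.** We first note a consequence of Theorem 3 (3) and Lemma 12. Let $X^*\in\mathcal P$, and use the force $\epsilon\mathbf g_\delta$. In the variable $x=(\xi-\xi^0)/\delta$, the reduced equation is

$$x'=\epsilon\big(\delta^{-1}\mathcal V_{\mathbf g_\delta}(\xi^0+\delta x)+O_\delta(\epsilon)\big).\tag{5.1}$$

The ball $D$ does not depend on the force. So we may fix $\delta$ small and then take $\epsilon$ small. In this way the field in parentheses is as close to $X^*$ as we wish, in $C^1$ on any given compact set.

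Assertion (1) follows from Proposition 15 and polynomial approximation of $X$.

For (2), extend $X$ to the ball $|q|\le2$ so that it points strictly outward on the boundary. By approximation we may assume that $X$ is a polynomial. Powers of linear forms span all polynomials. Hence

$$X(q)=\sum_{i=1}^\ell F_i(w_i\cdot q)$$

with vectors $w_i\in\mathbb R^d$ and polynomials $F_i:\mathbb R\to\mathbb R^d$. Put $m=d+\ell$, and consider on $\mathbb R^m$ the system

$$q'=\sum_{i=1}^\ell F_i(y_i),\qquad y_i'=\Lambda_1(w_i\cdot q-y_i).\tag{5.2}$$

We use two theorems of Fenichel.

- A compact, normally attracting manifold of equilibria of a fast system gives rise to a slow manifold, and the slow vector field converges in $C^1$ to the projected one [6].
- A compact, overflowing invariant, normally attracting manifold persists, $C^1$-closely, under $C^1$-small perturbations of the vector field [5].

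By the first theorem, for large $\Lambda_1$ the system (5.2) has an overflowing, normally attracting manifold which is a graph over $|q|\le2$. The field on it is as close to $X$ in $C^1$ as we wish. We fix $\Lambda_1$.

The right side of (5.2) is a sum of polynomial functions of single coordinates. Take the configuration of Proposition 17 and identify $(q,y)$ with $(p_1,\dots,p_m)$. Then (5.2) is the field $\pi X_1|_L$ for some $X_1\in\mathcal P$. Let

$$X^*=\Lambda_2\mathbf A+X_1\in\mathcal P .$$

For large $\Lambda_2$, the first theorem gives an attracting slow manifold over a large ball of $L$. In the coordinates $\pi x$, its field is $C^1$-close to (5.2). By the second theorem, $X^*$ then has a $d$-dimensional overflowing, normally attracting manifold. It is a graph over $q$, and the field on it is $C^1$-close to $X$. We fix $\Lambda_2$.

Finally, the second theorem transfers this manifold to (5.1), for small $\delta$ and $\epsilon$. By Theorem 3 it lifts to a manifold of solutions of (1.1). It attracts exponentially within the family $z_\epsilon(\xi)$, and this family attracts all nearby solutions exponentially. So it is locally exponentially attracting. ∎

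**Proof of Corollary 6.** Rescale so that a trapping region of $\Lambda$ lies in the unit ball. If $d<3$, add contracting directions. Hyperbolic attractors persist, up to topological equivalence, under $C^1$-small perturbations [8]. So Theorem 5 with small $\eta$ gives an equivalent attractor on the invariant manifold.

A nearby solution approaches this manifold exponentially. Its coordinate $q$ therefore follows the reduced flow up to errors which are initially small and decay exponentially. Such a trajectory stays in the trapping region and tends to the attractor. ∎
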